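# A Small CP Asymmetry in $B\to\psi K_S$ from a Pure Phase in $B^0$–$\bar B^0$ Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyal, Nir and Perez classified the ways in which the CP asymmetry in $B\to\psi K_S$ can fall below the Standard Model prediction. One scenario, in which new physics rotates the $B^0$–$\bar B^0$ mixing amplitude without changing its size, was set aside as an accident with no known mechanism. Present data single out this scenario. We derive the form that the amplitude must take and give a mechanism that produces it. If the new interaction involves the top doublet and a doublet containing neither $u_L$ nor $s_L$, its phase relative to the Standard Model amplitude is the angle $\alpha$ (mod $\pi$), and it does not contribute to $K$, $D$ or $B_s$ mixing. We realize this in a renormalizable model that has no new low-energy phase and always lowers the asymmetry. A scalar near 8 TeV lowers it by 0.05 and changes $\Delta m_d/\Delta m_s$ by less than one percent.

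## 1. Introduction

The $B$ factories and LHCb have measured the CP asymmetry in $B\to\psi K_S$ with the average result [1,2]

$$a_{\psi K_S}=0.709\pm0.011. \tag{1.1}$$

In the Standard Model (SM) it equals $\sin2\beta$, up to a penguin shift of $2\beta$ estimated at a degree or less [3], which we neglect. With $\lambda_i\equiv V_{id}^*V_{ib}$, the angles of the unitarity triangle are

$$\alpha=\arg(-\lambda_u/\lambda_t),\qquad \beta=\arg(-\lambda_t/\lambda_c),\qquad \gamma=\pi-\alpha-\beta. \tag{1.2}$$

Tree-level decays give $\sin2\beta=0.737\pm0.035$ (section 2). This agrees with (1.1) but leaves room for a deficit of several percent, especially if the inclusive value of $|V_{ub}|$ is correct [4].

Eyal, Nir and Perez [5] asked what such a deficit would imply. They found two kinds of explanation: a hadronic parameter outside its accepted range, or new physics in meson mixing. For $B^0$–$\bar B^0$ mixing they listed three options:

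(i) the size of the amplitude changes, differently from that of $B_s$ mixing;

(ii) only its phase changes;

(iii) both change.

Option (ii) needs a special relation between the size and phase of the new amplitude. They knew of no reason for such a relation and judged it unlikely.

Later fits bound the size and phase as independent parameters [4,6,7]. Flavor symmetries have not supplied the relation either. Minimal flavor violation gives no new phase [8], while its generalization [9] and minimal $U(2)^3$ [10] give a free phase that also enters $B_s$ mixing. To our knowledge, a mechanism for option (ii) is still missing, and we provide one here.

Section 2 isolates what the data say independently of $|V_{ub}|$, $|V_{cb}|$ and $\varepsilon_K$. Section 3 derives the required amplitude, the mechanism and a model. Section 4 contains our conclusions.

## 2. Hadronic Uncertainties

We assume a unitary three-generation CKM matrix and SM tree-level decays. We parametrize the mixing amplitude as in [5,11]:

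$$M_{12}=r_d^2e^{2i\theta_d}M_{12}^{\rm SM}=(1+he^{i\sigma})M_{12}^{\rm SM}, \tag{2.1}$$

with an analogous factor $r_s^2$ in the magnitude of $B_s$ mixing. The asymmetry measures $\beta_m=\beta+\theta_d$, and we take the established solution $\cos2\beta_m>0$ [12]. We also define $\alpha_m=\pi-\beta_m-\gamma=\alpha-\theta_d$.

Our inputs are those collected in Table I of [2]:

$$\begin{aligned}|V_{ub}|&=(3.82\pm0.19)\times10^{-3},&|V_{cb}|&=(41.1\pm1.2)\times10^{-3},\\ \sin\gamma&=0.910\pm0.022,& \xi\left(\frac{m_{B_s}\Delta m_d}{m_{B_d}\Delta m_s}\right)^{1/2}&=0.207\pm0.003.\end{aligned} \tag{2.2}$$

Here $\xi$ is the usual ratio of $B_s$ and $B_d$ matrix elements.

The side $R_u=|\lambda_u/\lambda_c|=0.403\pm0.023$ and the angle $\gamma$ fix the true angle $\beta$:

$$\tan\beta=\frac{R_u\sin\gamma}{1-R_u\cos\gamma},\qquad 2\beta=(47.5\pm2.9)^\circ,\qquad 2\theta_d=(-2.3\pm3.1)^\circ. \tag{2.3}$$

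No loop process enters $\beta$ here. As is well known [6,7], this removes several explanations of ref. [5]. A large $\xi$, a large $\hat B_K$, new physics in kaon mixing and option (i) can no longer produce a deficit. What remains is an overestimate of $|V_{ub}/V_{cb}|$, or $\theta_d<0$.

The last entry of (2.2) equals $(r_d/r_s)|V_{td}/V_{ts}|$. Multiplying it by

$$\left|\frac{V_{cs}}{V_{cd}}\right|\left|\frac{V_{ts}V_{tb}}{V_{cs}V_{cb}}\right|=4.33\times1.008$$

gives $R_t^m=(r_d/r_s)R_t$, where $R_t=|\lambda_t/\lambda_c|$. The second factor varies by about $10^{-3}$ for the shifts of interest, and we treat it as constant. Since $R_t=\sin\gamma/\sin\alpha$, we obtain

$$T\equiv R_t^m\,\frac{\sin\alpha_m}{\sin\gamma}=\frac{r_d}{r_s}\,\frac{\sin\alpha_m}{\sin\alpha}. \tag{2.4}$$

The first expression is built from measured quantities, with $\xi$ as its only hadronic input. We find

$$T=0.99\pm0.03,\qquad \alpha_m=(92\pm3)^\circ. \tag{2.5}$$

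The SM predicts $T=1$ whatever the values of $|V_{ub}|$ and $|V_{cb}|$. Separately, the value $r_s|V_{ts}V_{tb}|=(41.5\pm0.9)\times10^{-3}$ from $\Delta m_s$ [2] gives $r_s=1.03\pm0.04$.

## 3. New Physics

### 3.1. The required amplitude

Substitute $\alpha=\alpha_m+\theta_d$ in (2.4) and use the identity

$$\sin(\alpha_m+\theta_d)\,e^{i\theta_d}=\sin\alpha_m+\sin\theta_d\,e^{i(\alpha_m+\theta_d)}.$$

This gives, to all orders in $\theta_d$,

$$\frac{M_{12}}{M_{12}^{\rm SM}}=T^2r_s^2\left(1+ke^{i\alpha}\right)^2,\qquad k=\frac{\sin\theta_d}{\sin\alpha_m}. \tag{3.1}$$

Both $T$ and $r_s$ are measured to be close to one, so the amplitude is left with one real parameter, $k$. Because $e^{i\alpha}\propto-\lambda_u/\lambda_t$, it is the SM amplitude with $\lambda_t$ shifted by a real multiple of $\lambda_u$. Because $\alpha\simeq90^\circ$, this shift is a rotation. The data therefore reduce option (iii) to option (ii), within errors.

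For $r_s=1$ and small $h$, eqs. (2.1) and (2.4) give

$$2\theta_d=h\sin\sigma+O(h^2),\qquad T^2-1=h\,\frac{\sin(\alpha-\sigma)}{\sin\alpha}+O(h^2). \tag{3.2}$$

New physics thus lowers the asymmetry and leaves $T$ unchanged at first order if and only if

$$\sigma=\alpha-\pi. \tag{3.3}$$

This condition is implicit in the global fits. Written in this form, it shows what a mechanism has to do: give the new amplitude the CKM factor $\lambda_u\lambda_t$ with a real coefficient.

### 3.2. A mechanism

Let $Q_j$, $j=d,s,b$, be the quark doublets in the down mass basis. A unit vector $n$ defines a doublet $Q_n=\sum_jn_j^*Q_j$. The doublet containing $t_L$ is $Q_t$, with $t_j=V_{tj}^*$. Single flavor directions of this kind, and their alignment with the up or the down sector, have been used before [13,14]. We impose one condition from each sector.

Require that $Q_n$ contain neither $u_L$ nor $s_L$:

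$$\sum_jV_{uj}n_j=0,\qquad n_s=0. \tag{3.4}$$

Then $n_d=-(V_{ub}/V_{ud})n_b$, which fixes $n$ up to an overall phase. Its flavor-changing products are

$$n_dn_b^*=-\left|\frac{n_b}{V_{ud}}\right|^2\lambda_u,\qquad n_sn_b^*=n_dn_s^*=0, \tag{3.5}$$

with $|n_b|=1$ to one part in $10^5$.

Suppose that the new interaction is a combination of

$$(\bar Q_n\gamma^\mu Q_n)(\bar Q_t\gamma_\mu Q_t),\qquad(\bar Q_n\gamma^\mu Q_t)(\bar Q_t\gamma_\mu Q_n), \tag{3.6}$$

and the same operators with $SU(2)_L$ generators inserted. Other color contractions are Fierz equivalent to these. Such operators arise from the exchange of a particle that couples to one $Q_n$ and one $Q_t$.

Each operator is Hermitian, so its coefficient is real whatever the phases of the underlying couplings. Each has the same $\Delta B=2$ component, so that

$$\mathcal H^{\rm NP}=C\,\lambda_t\,(n_dn_b^*)\,(\bar d_L\gamma^\mu b_L)^2+{\rm h.c.},\qquad C\ \text{real}. \tag{3.7}$$

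The $K$ and $B_s$ mixing amplitudes vanish by (3.5). The $D$ mixing amplitude vanishes because $Q_t$ contains neither $u_L$ nor $c_L$.

The SM Hamiltonian contains the same operator with coefficient $C_{\rm SM}\lambda_t^2$, where [15]

$$C_{\rm SM}=\frac{G_F^2m_W^2}{4\pi^2}S_0(m_t^2/m_W^2)\simeq(4.4\ {\rm TeV})^{-2}.$$

The hadronic matrix element cancels in the ratio. With $C$ evaluated at the weak scale,

$$he^{i\sigma}=\frac{C}{C_{\rm SM}}\,\varrho\,e^{i\alpha},\qquad \varrho=\left|\frac{n_b}{V_{ud}}\right|^2\frac{R_u}{R_t}\simeq0.47. \tag{3.8}$$

Hence $\sigma=\alpha$ mod $\pi$ for any strength of the interaction, and $C<0$ gives (3.3).

The consequences can be written in closed form. By (3.8), $(r_d^2e^{2i\theta_d}-1)e^{-i\alpha}$ is real. Setting its imaginary part to zero gives $r_d^2$, and (2.4) then gives $T$:

$$r_d^2=\frac{\sin(\alpha_m+\theta_d)}{\sin(\alpha_m-\theta_d)},\qquad \frac1{T^2}=1-\frac{\sin^2\theta_d}{\sin^2\alpha_m},\qquad h=\frac{|\sin2\theta_d|}{\sin(\alpha-2\theta_d)}. \tag{3.9}$$

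For example, $2\theta_d=-4^\circ$ lowers the asymmetry by 0.05. It corresponds to

$$h=0.070,\qquad r_d^2=1.002\pm0.004,\qquad T-1=6\times10^{-4}, \tag{3.10}$$

where the error comes from $\alpha_m$. This is option (ii), obtained with no relation among couplings.

We add three remarks.

1. *The size is nearly minimal.* For $|2\theta_d|<90^\circ$, any new physics obeys $h\ge|\sin2\theta_d|$, the distance from $1$ to the ray of phase $2\theta_d$. The example (3.10) exceeds this minimum by about 0.2%.

2. *The order of the cancellation is the best possible.* Varying the scale of a dimension-six amplitude moves $M_{12}$ along a straight line, up to logarithms. The condition $T=1$ is the curve (3.1), which contains no straight segment. The line can at best be tangent to it. By (3.2) this requires $\sigma=\alpha$ mod $\pi$, and the remainder is then the one in (3.9).

3. *The flavor structure is unique in its class.* Consider any doublet fixed by the absence of two mass eigenstates and having both $d$ and $b$ components. Either two up-type quarks are absent, or one up-type quark and $s$ are. In both cases its $d$–$b$ coupling is a real multiple of some $\lambda_i$. Two such doublets give $\lambda_i\lambda_j$, so modulo $\pi$ the phase $\sigma$ is one of
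$$0,\quad\alpha,\quad-\beta,\quad2\alpha,\quad\alpha-\beta,\quad-2\beta.$$
For the observed angles, only $\lambda_u\lambda_t$ is compatible with (3.3).

### 3.3. A model

We now show that (3.4), (3.6) and the sign of $C$ can all follow from a softly broken symmetry. We use two familiar ingredients: Yukawa couplings induced by mixing with heavy quarks [16], and tree-level meson mixing from a color-sextet diquark [17].

Add two vector-like quark doublets $\Psi_{1},\Psi_2$ and a scalar $S\sim(\bar 6,3)_{-1/3}$ of mass $M$. Call the three right-handed up-type singlets $u_R,U_1,U_2$. Impose the symmetry

$$U(1)_d\times U(1)_s\times U(1)_b\times U(1)_1\times U(1)_2.$$

The fields $Q_j$ and $d_{Rj}$ have unit charge under $U(1)_j$, $u_R$ under $U(1)_d$, and $\Psi_a$ and $U_a$ under $U(1)_a$. The scalar has charge $-1$ under both $U(1)_1$ and $U(1)_2$. The most general invariant Yukawa and mass terms for the quarks are

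$$\begin{aligned}-\mathcal L={}&\sum_jy_j\bar Q_jHd_{Rj}+y_0\bar Q_d\tilde Hu_R+\sum_a\left(Y_a\bar\Psi_{aL}\tilde HU_a+M_a\bar\Psi_{aL}\Psi_{aR}\right)\\&+gS\Psi_{1L}\Psi_{2L}+g'S\Psi_{1R}\Psi_{2R}+{\rm h.c.}\end{aligned} \tag{3.11}$$

We break the symmetry by five masses with arbitrary phases:

$$-\mathcal L_{\rm soft}=(m_{1d}\bar Q_d+m_{1s}\bar Q_s+m_{1b}\bar Q_b)\Psi_{1R}+(m_{2d}\bar Q_d+m_{2b}\bar Q_b)\Psi_{2R}+{\rm h.c.} \tag{3.12}$$

The omitted masses are $\bar Q_s\Psi_{2R}$ and those mixing $\Psi_1$ with $\Psi_2$. Their charges differ from those of all the included masses and their conjugates, and there is no gauge-invariant cubic scalar coupling. No counterterm is therefore needed for them.

Take $M_a\gg M$ and define vectors $\epsilon_a$ with components $m_{aj}/M_a$. Integrating out the heavy doublets sets $\Psi_{aL}=-\epsilon_a^\dagger Q$ and gives the light doublets the kinetic matrix $K=1+\sum_a\epsilon_a\epsilon_a^\dagger$. Let $v_a=K^{-1/2}\epsilon_a$, and let $p$ and $n$ be the unit vectors along $v_1$ and $v_2$. After canonical normalization, $U_1$ couples to $Q_p$ and $U_2$ to $Q_n$. The scalar couples as

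$$-\mathcal L\supset\tilde g\,S\,Q_pQ_n+{\rm h.c.},\qquad \tilde g=g|v_1||v_2|. \tag{3.13}$$

The conditions of section 3.2 follow in three steps.

(i) *$Q_n$ contains no $u_L$.* For $y_0=0$ the up Yukawa matrix has rank two, with columns along $p$ and $n$. Its null vector is the up quark, which is therefore exactly orthogonal to $n$. Turning on $y_0$ gives the up quark its mass and an overlap with $n$ of at most order $(m_u/m_c)^2|V_{cb}|$. This is negligible compared with $|V_{ub}|$.

(ii) *$Q_n$ contains no $s_L$.* Since $\epsilon_{2s}=0$, the vector $n$ lies in the span of the $d_R$ and $b_R$ columns of the down Yukawa matrix. For $K=1$ these columns are mass eigenstates, and $n_s=0$ exactly. For $|\epsilon_a|\lesssim1$ they acquire $s$ components of at most order $|V_{td}V_{ts}|$ and $(m_s/m_b)^2|V_{ts}|$ respectively. Hence $|n_s|\lesssim10^{-5}$.

(iii) *$Q_p$ is the top doublet.* In the charm–top plane,
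$$y_t^2\,tt^\dagger+y_c^2\,cc^\dagger=w_1^2\,pp^\dagger+w_2^2\,nn^\dagger,\qquad w_a=|Y_a||v_a|.$$
The charm component of $n$ has size $|n_c|\simeq|V_{ts}|$. With $\eta=w_2^2/w_1^2$, the off-diagonal element gives $p_c\simeq-\eta n_c$, and the charm element gives
$$\eta\simeq\frac{m_c^2}{m_t^2|V_{ts}|^2}\simeq0.008.$$
Thus $p\simeq t-\eta(n-t)$. The resulting shift of $\sigma$ is $\eta\varrho\simeq0.2^\circ$.

The ratios $|\epsilon_{1d}/\epsilon_{1b}|$, $|\epsilon_{1s}/\epsilon_{1b}|$ and $|\epsilon_{2d}/\epsilon_{2b}|$ set $|V_{td}|$, $|V_{ts}|$ and $|V_{ub}|$. After rephasing, the light fields have a single physical phase, $\arg(\epsilon_{1d}\epsilon_{1b}^*\epsilon_{2d}^*\epsilon_{2b})$, which sets $\alpha$. These four quantities determine the CKM matrix, so the observed one can be reproduced. There is no additional low-energy phase.

It remains to integrate out $S$. We normalize its mass term as $M^2$ times the sum of $|S|^2$ over all index values. A coupling $-SJ+{\rm h.c.}$ then gives $\mathcal L_{\rm eff}=J^\dagger J/M^2$. The component of $J$ with two down-type quarks contains

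$$\tilde g\left(p_d^*n_d^*\,d_\kappa d_\rho+p_b^*n_b^*\,b_\kappa b_\rho\right),$$

where $\kappa,\rho$ are color indices of left-handed two-component fields. The Fierz identity

$$(d_\kappa d_\rho)^\dagger(b_\kappa b_\rho)=\tfrac12(\bar d_L\gamma^\mu b_L)^2$$

and $\mathcal H=-\mathcal L$ give (3.7) with

$$C=-\zeta\,\frac{|\tilde g|^2}{2M^2},\qquad\zeta=\left[\frac{\alpha_s(M)}{\alpha_s(m_t)}\right]^{2/7}\simeq0.9, \tag{3.14}$$

where $\zeta$ is the leading QCD running [15]. Therefore

$$\frac{M_{12}}{M_{12}^{\rm SM}}=1-he^{i\alpha},\qquad h\simeq|\tilde g|^2\left(\frac{2.0\ {\rm TeV}}{M}\right)^2. \tag{3.15}$$

As $h$ grows from zero, $2\theta_d$ decreases from $0$ towards $\alpha-\pi$. The asymmetry is thus below $\sin2\beta$ for every nonzero coupling.

The example (3.10) corresponds to $M\simeq8\,|\tilde g|$ TeV. The one-sided 95% limit from (2.3), $2\theta_d>-7.4^\circ$, requires $M\gtrsim6\,|\tilde g|$ TeV.

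### 3.4. Corrections and tests

The leading logarithmic correction to the flavor structure comes from the top Yukawa coupling. In $16\pi^2\,d/d\ln\mu$, the down Yukawa matrix is multiplied by $-\frac32Y_uY_u^\dagger$ and each doublet of the new interaction by $+\frac12Y_uY_u^\dagger$ [18].

This keeps $n$ in the charm–top plane, so the first condition in (3.4) survives. The second becomes

$$n_s=\delta\,n_b\frac{V_{ts}^*}{V_{tb}^*},\qquad|\delta|\simeq\frac{y_t^2}{8\pi^2}\ln\frac{M_a}{m_t}\simeq0.05$$

for $M_a\sim100$ TeV, with $\delta$ real. Solving for $n_d$ and using the orthogonality of the first and third rows of $V$, we find

$$n_dn_b^*=|n_b|^2\left[\delta\,\frac{\lambda_t}{|V_{tb}|^2}-(1-\delta)\frac{\lambda_u}{|V_{ud}|^2}\right],\qquad n_sn_b^*=|n_b|^2\,\delta\,\frac{V_{ts}^*V_{tb}}{|V_{tb}|^2}. \tag{3.16}$$

The new terms rescale $B_d$ and $B_s$ mixing by the same real amount, of size $|\delta|h/\varrho\simeq0.1h$. This cancels in $T$ at first order, and the rest of the amplitude keeps the phase $\alpha$. Kaon mixing changes by a fraction of order $|\delta|h$ of the top box.

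We have not computed the other loop corrections, which are suppressed by squared couplings over $16\pi^2$. New contributions to $\Delta F=1$ decays are suppressed by $v^2/M^2\sim10^{-3}$, where $v=246$ GeV, times at most a logarithm. The assumptions of section 2 are therefore consistent with the model.

The model can be tested in three ways.

(i) $T$ must stay equal to one. The projections in [2] reduce its error to 0.8%. For $2\theta_d=-4^\circ$, eq. (3.2) would then determine $\sigma$ to about $13^\circ$.

(ii) $|V_{ub}|$, $\varepsilon_K$ and $K_L\to\pi^0\nu\bar\nu$ all measure the true triangle. They must agree with one another on a value of $\beta$ above $\beta_m$. If the deficit were instead an error in $|V_{ub}|$, the kaon observables would agree with $\beta_m$.

(iii) An asymmetry above $\sin2\beta$ would exclude the model, though not the mechanism with $C>0$.

## 4. Conclusions

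We have revisited the explanations of a small $a_{\psi K_S}$ given in ref. [5], with the following results.

1. Of those explanations that keep three-generation unitarity, two survive:

   (i) $|V_{ub}/V_{cb}|$ is overestimated;

   (ii) $B^0$–$\bar B^0$ mixing has the form (3.1) with $T\simeq r_s\simeq1$, which is very nearly a pure phase.

2. The pure phase need not be an accident. An interaction of the top doublet with the doublet that contains neither $u_L$ nor $s_L$ has $\sigma=\alpha$ mod $\pi$ for arbitrary couplings. It leaves $T$ unchanged at first order, which is the best that a dimension-six amplitude of adjustable strength can do. Before radiative corrections, it does not contribute to $K$, $D$ or $B_s$ mixing.

3. A softly broken symmetry realizes this structure in a renormalizable model. The model has only the Kobayashi–Maskawa phase at low energy and always lowers the asymmetry.

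We have not tightened the numerical bounds of the global fits, and the present deficit, at $0.8\sigma$, is not evidence for new physics. What changes is the interpretation of those bounds. If a deficit is established while $\Delta m_d/\Delta m_s$, $B_s$ mixing and $\varepsilon_K$ agree with the SM, new physics can account for it without tuning a phase.
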